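\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\mst}{\mathrm{MST}}

\title{Vehicle Routing with Subtours:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vehicle leaves a depot with items that are due at their destinations by
time $\Delta$. It may pass items to further vehicles, which may do the same.
Driving, delivering and handing over take time, and one pays for distance and
for vehicles. Held, K\"onemann and Vygen proved that, for every $\epsilon>0$,
one can efficiently find a schedule that finishes by time $(1+\epsilon)\Delta$
and costs $\mathcal{O}(1+\frac1\epsilon)$ times as much as the cheapest
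schedule that is on time.

We give a short, self-contained proof of this theorem. The original argument
transforms a fastest schedule into a normal form, and then reaches its output
through an intermediate schedule. Ours transforms no schedule. We count items
along one path of an arbitrary feasible schedule, and we write down the output
directly. The resulting cost factor is $8+\frac{15}{\epsilon}$.
\end{abstract}

\section{Introduction}

Suppose that a van carries many parcels to a distant town. If it delivers them
all itself, the last ones will be late. Sending a separate van from the depot
for each parcel is fast, but pays for the long trip many times. A natural
compromise is to make the trip once and share the load among local couriers on
arrival. Since reloading takes time too, a dispatcher has to decide where to
split the load and in which order.

Held, K\"onemann and Vygen \cite{HKV} formalized this task as \emph{vehicle
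routing with subtours} and found a bicriteria approximation algorithm for it.
The purpose of this note is to prove their main theorem with less machinery.

\subsection{Problem definition}

We use the model of \cite{HKV}. An \textbf{instance} has a set $P$ of $n\ge1$
items and a root $r\notin P$, all placed at points of a metric space $(M,c)$.
It also specifies a delivery time $\delta\ge1$, a setup cost $\sigma\ge0$ and
a deadline $\Delta$. Several objects may share a point, and $c(x,y)$ denotes
the distance between the points of $x$ and $y$.

A \textbf{schedule} is an arborescence with root $r$ that contains all items.
The root has one child, and an item has at most one. Every other vertex is a
\textbf{bifurcation node}: it has two children and may be placed anywhere in
$M$. In particular, all leaves are items. The two \textbf{branches} of a
bifurcation node are the subtrees rooted at its children. Time is spent in
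three ways:
\begin{itemize}
\item traveling along an arc $(x,y)$ takes time $c(x,y)$;
\item the delivery at an item takes time $\delta$;
\item the hand-over at a bifurcation node takes time $\min\{n',n''\}$, where
$n'$ and $n''$ are the numbers of items in its branches.
\end{itemize}
The \textbf{delay} of an item $p$ is the total time spent on the path from $r$
to $p$, including the delivery of $p$. The delay of a schedule is the largest
delay of an item. A schedule is \textbf{feasible} if its delay is at most
$\Delta$, and an instance is feasible if it has such a schedule.

The \textbf{length} of a schedule is the sum of $c(x,y)$ over its arcs. It uses
one \textbf{vehicle} per leaf. A schedule of length $L$ with $k$ vehicles has
\textbf{cost} $L+\sigma k$, and $\opt$ is the least cost of a feasible
schedule.

\subsection{Overview of results and techniques}

We prove Theorem~1 of \cite{HKV} in the following explicit form.

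\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that takes a feasible instance and a
number $\epsilon>0$, and returns a schedule of delay at most
$(1+\epsilon)\Delta$ and cost at most $(8+\frac{15}{\epsilon})\,\opt$.
\end{theorem}

The analysis in \cite{HKV} gives $8+\frac{16}{\epsilon}$ for the same delay.
Our interest is in the proof, which is simpler in two respects.

First, the delay analysis rests on one inequality, saying that many remote
items force a late deadline. In \cite{HKV} it is deduced from a structure
theorem for fastest schedules. That theorem is proved by repeatedly applying
two local operations (leafication and flip), each with its own lemma, and by
relocating all bifurcation nodes. In Section~\ref{sec:deadline} we obtain the
inequality from a single walk down any feasible schedule. The structure theorem
is not needed, and in fact follows at once.

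Second, the algorithm of \cite{HKV} builds a schedule with one vehicle per
item, analyzes it, and then rewires it and analyzes the change. In
Section~\ref{sec:algorithm} we cut a tour into groups by rounding one
increasing sequence, and assemble the final schedule by using one elementary
construction at two levels. Delay, length and number of vehicles are each
estimated once.

Section~\ref{sec:example}, which is not part of the proof, shows that one level
would not suffice.

\subsection{Comments on the model}

The assumptions that $\delta\ge1$ and that the first vehicle is paid for are
both made in \cite{HKV}, where they are shown to be necessary for such a
theorem unless $\mathrm{P}=\mathrm{NP}$.

Our degree conditions describe what \cite{HKV} calls proper arborescences, and
they lose no generality. A vertex outside $P\cup\{r\}$ can be deleted if it has
no child and bypassed if it has one. A root with two children can pass them to
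a new bifurcation node at the same point. None of this increases delay or cost.

\subsection{Related work}

The closest work is \cite{HKV}, and we know of no other proof of its main
theorem. We keep several of its ideas: forming groups that are both short and
small, dispatching remote groups first, handing over at two levels, and giving
each vehicle a fixed number of consecutive items. The statement of
Lemma~\ref{lem:walk} is its Corollary~9(a), and Lemma~\ref{lem:lower} is
essentially its Lemma~15. What we add is the direct proof of
Lemma~\ref{lem:walk} and the one-step construction and analysis. No result of
\cite{HKV} is used without proof.

When travel dominates both delay and cost, the problem asks for a shallow-light
tree \cite{ABP,CKRSW,KRY}. When travel dominates the delay and vehicles
dominate the cost, it becomes the bounded-latency problem \cite{JR}. Algorithms
for these cases cut a short tour into pieces, a standard technique in vehicle
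routing \cite{FHK,AHL}. An example in \cite{HKV}, adapted from \cite{KRY},
shows that the order $\frac1\epsilon$ cannot be improved as long as length is
compared with a minimum spanning tree.

Our other tools are classical as well. We obtain the tour by doubling a tree
\cite{RSL}. Dispatching remote groups first is Jackson's rule from
single-machine scheduling \cite{Jackson}. Heavy and light branches are familiar
from \cite{ST}, and \cite{HKV} uses heavy paths to guide its flips.

\section{Bounding the Deadline}\label{sec:deadline}

\subsection{Notation}

Let $R:=\max_{p\in P}c(r,p)$. At every bifurcation node, call the branch with
more items \textbf{heavy} and the other one \textbf{light}, breaking ties
arbitrarily. The hand-over then takes one unit of time per item of the light
branch.

Let $S_1,\dots,S_s$ be disjoint arborescences with roots $v_1,\dots,v_s$, where
$S_j$ contains $n_j\ge1$ items. Their \textbf{comb} is obtained by adding
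bifurcation nodes $w_1,\dots,w_{s-1}$, setting $w_s:=v_s$, and giving $w_j$ the
children $v_j$ and $w_{j+1}$ for each $j<s$. Its root is $w_1$; for $s=1$ the
comb is just $S_1$. The hand-over at a new node $w_j$ takes time at most $n_j$,
and a path from $w_1$ into $S_i$ meets this node only if $j\le\min\{i,s-1\}$.
So the total time that such a path spends at the new nodes is at most
\begin{equation}\label{eq:comb}
\min\{\,n_1+\dots+n_i,\ \ n_1+\dots+n_s-1\,\}.
\end{equation}

\subsection{Following one path}

\begin{lemma}\label{lem:walk}
If the instance is feasible and $\emptyset\ne Q\subseteq P$, then
\[
\Delta\ \ge\ \min_{q\in Q}c(r,q)+\delta+\min\{|Q|,n-1\}.
\]
\end{lemma}

\begin{proof}
In any feasible schedule, walk from $r$ down to a leaf $z$ by the following
rule: \emph{enter the heavy branch if it contains an item of $Q$, and the light
branch otherwise.} We bound the delay of $z$ from below.

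Until the walk meets $Q$, some item of $Q$ lies below it. Hence it visits an
item $q\in Q$, and its travel time is at least $c(r,q)$. Delivering $z$ takes
time $\delta$. Moreover, we can charge a separate unit of time to each other
item on the walk (as $\delta\ge1$), and to each item in a light branch that the
walk passes by (for its hand-over).

If the walk never enters a light branch, all $n-1$ items other than $z$ are
charged. Otherwise, the items of $Q\setminus\{z\}$ are still all charged,
because the heavy branches passed by contain none of them. A hand-over at which
the walk enters the light branch takes at least one further unit, for a total
of at least $|Q|$.
\end{proof}

\subsection{Consequences}

Taking $Q=P$, and then letting $Q$ consist of one farthest item, we get:

\begin{corollary}\label{cor:bounds}
If the instance is feasible, then $n\le\Delta$ and $R\le\Delta$.
\end{corollary}

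As an aside, Lemma~\ref{lem:walk} also yields the structure theorem and the
feasibility test of \cite{HKV}. Sort the items by non-increasing distance from
$r$, form their comb with all new nodes at the point of $r$, and attach it to
$r$. By \eqref{eq:comb}, the $i$-th item $p$ has delay at most
$c(r,p)+\delta+\min\{i,n-1\}$. By the lemma, applied to the first $i$ items,
this does not exceed any deadline that can be met. So this schedule is a
fastest one.

\section{Algorithm}\label{sec:algorithm}

Fix a feasible instance and $\epsilon>0$, and put $\tau:=\epsilon\Delta/3>0$.

\subsection{Grouping items}

Compute a minimum spanning tree on $\{r\}\cup P$, and call its length $\mst$.
Number the items $p_1,\dots,p_n$ in the order in which a depth-first traversal
from $r$ discovers them. Let $T$ be the length of the path $r,p_1,\dots,p_n$,
which we call the \textbf{tour}. The traversal uses each edge twice, so
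$T\le2\,\mst$ by the triangle inequality. Define
\[
t_j:=\sum_{i=1}^{j-1}\bigl(c(p_i,p_{i+1})+1\bigr)\qquad(j=1,\dots,n),
\]
and put items into the same \textbf{group} if they have the same value of
$\lfloor t_j/\tau\rfloor$. Each group $G$ is an interval of the tour. Its first
item is its \textbf{head}, and $\ell(G)$ denotes the length of the tour between
its first and last item.

The values $t_j$ of these two items differ by $\ell(G)+|G|-1$, and all $t_j$
lie in $[0,T+n]$. Hence every group $G$ and the number $g$ of groups satisfy
\begin{equation}\label{eq:groups}
\ell(G)+|G|-1\ \le\ \tau
\qquad\text{and}\qquad
g\ \le\ 1+\frac{T+n}{\tau}.
\end{equation}
Name the groups $G_1,\dots,G_g$ so that their heads $h_1,\dots,h_g$ satisfy
$c(r,h_1)\ge\dots\ge c(r,h_g)$.

\subsection{Assembling the schedule}

The output $S$ is a comb of combs of paths (Figure~\ref{fig:schedule}).
\begin{enumerate}
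\item Cut each group into \textbf{blocks} of $m:=1+\lfloor\tau/\delta\rfloor$
consecutive items, the last of which may be smaller. Make each block a directed
path in tour order.
\item For each group, form the comb of its blocks in tour order, placing $w_j$
at the first item of the $j$-th block. The root of this comb is at the point of
the group's head.
\item Form the comb of these $g$ combs in the order $G_1,\dots,G_g$, placing
all new nodes at the point of $r$. Make its root the child of $r$.
\end{enumerate}
In words, the groups are dispatched from the depot, farthest first. The vehicle
carrying a group follows the tour, drops off one block after another, and
delivers the last block itself.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,thick,
  bif/.style={circle,draw,inner sep=2pt},
  itm/.style={rectangle,fill,inner sep=2.6pt}]
\node (r) at (0,1) {$r$};
\node[bif] (u1) at (0,0) {};
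\node[bif] (u2) at (0,-1.6) {};
\node[bif] (a1) at (2.5,0) {};
\node[bif] (b1) at (2.5,-1.6) {};
\node[bif] (b2) at (5.5,-1.6) {};
\foreach \i in {1,...,5} \node[itm] (x\i) at (1.5+\i,-0.8) {};
\foreach \i in {1,...,7} \node[itm] (y\i) at (1.5+\i,-2.4) {};
\foreach \i in {1,2} \node[itm] (z\i) at (1.5+\i,-3.4) {};
\foreach \u/\v in {r/u1,u1/u2,u1/a1,u2/b1,a1/x1,x1/x2,x2/x3,x4/x5,
  b1/y1,b1/b2,b2/y4,y1/y2,y2/y3,y4/y5,y5/y6,z1/z2} \draw[->] (\u)--(\v);
\draw[->] (a1) -| (x4);
\draw[->] (b2) -| (y7);
\draw[->] (u2) |- (z1);
\node at (9.5,-0.8) {$G_1$};
\node at (9.5,-2.4) {$G_2$};
\node at (9.5,-3.4) {$G_3$};
\end{tikzpicture}
\caption{The schedule $S$ for three groups and $m=3$. Squares are items and
circles are bifurcation nodes. Vertices drawn in the same column within a
group share a point, and the two leftmost circles are at the point of $r$.}
\label{fig:schedule}
\end{figure}

\begin{lemma}\label{lem:delay}
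The delay of $S$ is at most $(1+\epsilon)\Delta$.
\end{lemma}

\begin{proof}
Let $p\in G_i$ and $Q:=G_1\cup\dots\cup G_i$. The path to $p$ goes straight to
the point of $h_i$ and then visits points of $G_i$ in tour order, so it travels
at most $c(r,h_i)+\ell(G_i)$. By \eqref{eq:comb}, its hand-overs take at most
$\min\{|Q|,n-1\}$ in the outer comb and at most $|G_i|-1$ in the comb of $G_i$.
Its deliveries take at most $m\delta\le\delta+\tau$. By \eqref{eq:groups}, the
delay of $p$ is therefore at most
\[
c(r,h_i)+\delta+\min\{|Q|,n-1\}+2\tau .
\]
Every $q\in Q$ is within distance $\tau$ of a head $h_j$ with $j\le i$, so
$c(r,q)\ge c(r,h_j)-\tau\ge c(r,h_i)-\tau$. Lemma~\ref{lem:walk} now shows that
the displayed quantity is at most $\Delta+3\tau=(1+\epsilon)\Delta$.
\end{proof}

\subsection{Paying for length and vehicles}

\begin{lemma}\label{lem:cost}
The schedule $S$ has length at most $2T+\frac3\epsilon(T+R)$ and uses at most
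$1+\frac{3}{\epsilon}\cdot\frac{T+2n\delta}{\Delta}$ vehicles.
\end{lemma}

\begin{proof}
In the comb of $G_i$, the path $w_1,\dots,w_s$ has length at most $\ell(G_i)$,
and so do all the blocks together. Its other arcs have length zero. The arc
entering this comb has length $c(r,h_i)$, and arcs of $S$ not yet mentioned
have length zero. One of the heads is $p_1$, and
$c(r,p_1)+\sum_i\ell(G_i)\le T$. By \eqref{eq:groups} and
Corollary~\ref{cor:bounds}, the length is thus at most
\[
2T+(g-1)R\ \le\ 2T+\frac{TR+nR}{\tau}\ \le\ 2T+\frac{(T+R)\Delta}{\tau}.
\]
There is one vehicle per block. Since $m>\tau/\delta$ and $\delta\ge1$, the
number of blocks is at most
\[
g+\frac nm\ \le\ 1+\frac{T+n}{\tau}+\frac{n\delta}{\tau}
\ \le\ 1+\frac{T+2n\delta}{\tau}.\qedhere
\]
\end{proof}

It remains to relate these quantities to an optimum solution.

\begin{lemma}\label{lem:lower}
If a feasible schedule has length $L$ and $k$ vehicles, then $R\le L$,
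$T\le4L$ and $L+n\delta\le k\Delta$.
\end{lemma}

\begin{proof}
The schedule contains a path from $r$ to a farthest item, so $R\le L$.
Shortcutting a depth-first traversal of the schedule gives a path on
$\{r\}\cup P$ of length at most $2L$. Hence $T\le2\,\mst\le4L$. Finally, the
$k$ paths from $r$ to the leaves cover all arcs and all items, and each of them
takes time at most $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:delay} bounds the delay. Let $L$ and $k\ge1$ belong to an
optimum schedule. By Lemmas~\ref{lem:cost} and~\ref{lem:lower}, $S$ has length
at most $(8+\frac{15}{\epsilon})L$. As $T+2n\delta\le4k\Delta$, it uses at most
$(1+\frac{12}{\epsilon})k$ vehicles. Its cost is therefore at most
$(8+\frac{15}{\epsilon})(L+\sigma k)$. The spanning tree, the sorting and the
three assembly steps take $\mathcal{O}(n^2)$ distance evaluations and
arithmetic operations, whatever the value of $\epsilon$.
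\end{proof}

\section{An example that needs two levels}\label{sec:example}

One might hope to simplify $S$ further to a single comb of paths, perhaps with
better positions for the bifurcation nodes. This is impossible. We use a
two-sided version of an example in \cite{HKV} in which all items share one
remote point.

\begin{proposition}
Let $0<\epsilon<\frac15$ and let $n\ge2$ be even. There is a feasible instance
with $n$ items in which every schedule of delay at most $(1+\epsilon)\Delta$
whose bifurcation nodes lie on one directed path costs at least
$\frac n4\,\opt$.
\end{proposition}

\begin{proof}
Let $M=\{-2n,0,2n\}$ with the distances of the real line. Put $r$ at $0$ and
$n/2$ items at each of the other two points. Set $\sigma=0$, $\delta=2n$ and
$\Delta=5n$. Separating the two halves at $0$, and serving each by a comb of
single items at its own point, gives delay at most
$\frac n2+2n+(\frac n2-1)+2n<\Delta$. Hence $\opt\le4n$.

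In a schedule of delay below $6n$, no path from $r$ contains two items or
visits both $-2n$ and $2n$. So all items are leaves, and if the bifurcation
nodes lie on one directed path, they avoid one of these two points. Each of the
$n/2$ items at that point is then entered by its own arc of length at least
$2n$, and the cost is at least $n^2$.
\end{proof}

\end{document}
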